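\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bq}{\mathbf q}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\cC}{\mathcal C}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Consistency of Gibbsian Tessellations]{A Short Proof of the Consistency of Gibbsian Laguerre Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouaki and Rezakhanlou built random Laguerre tessellations of a box from the
trajectories of particles that coagulate, fragment, and enter through the
lateral sides. Their main theorem says that if the kernel $f$ governing the
construction solves a kinetic equation, then every horizontal section is a
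Markov jump process with rate $f$. We give a short and self-contained proof
under weaker hypotheses. The candidate density of a section is a product with
one factor for each particle, and by the Leibniz rule it solves a linear
equation that conserves mass. After multiplication by the solution of the
backward equation it still solves that equation, and the theorem follows.
Derivatives are taken only along the free motion, so we need no regularity
estimate, no coupling, and no a priori bound on the number of jumps. We also
deduce the companion theorem on vertical sections.
\end{abstract}

\maketitle

\section{Introduction}

A growing interface whose speed depends on its slope is described by a
Hamilton-Jacobi PDE $h_t=H(h_x)$. When the initial height is random, one looks
for families of laws that are explicit and are preserved by the PDE. In
dimension one, heights with a Markovian slope form such a family. Ouaki and
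Rezakhanlou \cite{OR} proposed a planar counterpart. It consists of Gibbsian
measures on piecewise linear convex functions, or equivalently on Laguerre
tessellations, whose cells are labeled by the values of the gradient. These
measures are first defined in a box, and the main theorem of \cite{OR} is their
consistency as the horizontal sides of the box are moved. In this article we
derive that theorem from the Leibniz rule and Fubini's theorem.

\subsection{Tessellations and kernels}

We write $(z,t)$ for a point of the box $\Lambda=[a^-,a^+]\times[t_0,t_1]$, and
regard $t$ as time. An edge of a tessellation is then the path of a particle,
whose velocity is determined by the labels on its two sides.

\head{Definition 1.1(i)}
The \emph{labels} form a Borel set $S\subset\bR^2$, equipped with a finite
measure $\beta$ and a measurable strict partial order $\prec$. We fix a
measurable function $\alpha:S^2\to[-V,V]$, and put
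\[
\sigma(\rho^-,\rho^*,\rho^+)=\alpha(\rho^*,\rho^+)-\alpha(\rho^-,\rho^*).
\]

\head{(ii)}
A \emph{kernel} is a bounded measurable function $f(z,t,\rho^-,\rho^+)$ on
$\Lambda\times S^2$ which is $C^1$ in $(z,t)$, positive if $\rho^-\prec\rho^+$,
and zero otherwise. Suppressing $(z,t)$, we set
\[
\lambda(\rho)=\int f(\rho,\rho^*)\,\beta(d\rho^*),\qquad
A(\rho)=\int \alpha(\rho,\rho^*)f(\rho,\rho^*)\,\beta(d\rho^*).
\]

\head{(iii)}
A \emph{marginal} for $f$ is a family $\ell(t,\cdot)$, $t\in[t_0,t_1]$, of
positive probability densities with respect to $\beta$, which is $C^1$ in $t$
and satisfies
\begin{equation}\label{marg}
\ell_t(t,\rho)=\int\alpha(\rho^*,\rho)\,\ell(t,\rho^*)f(a^-,t,\rho^*,\rho)\,
\beta(d\rho^*)-A(a^-,t,\rho)\,\ell(t,\rho).
\end{equation}
We write $\ell^0=\ell(t_0,\cdot)$. \qed

\head{Example 1.1}
For the tessellations of \cite{OR}, $S$ is a square, and $\rho^-\prec\rho^+$
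means that $\rho^+-\rho^-$ lies in the cone $\{p:\ p_1>0,\ |p_2|\le Vp_1\}$.
This relation is transitive because the cone is closed under addition. For
such pairs one takes
\[
\alpha(\rho^-,\rho^+)=\frac{\rho_2^+-\rho_2^-}{\rho_1^+-\rho_1^-},
\]
so that an edge of direction $(-\alpha,1)$ is orthogonal to $\rho^+-\rho^-$.
The values of $\alpha$ on other pairs play no role. \qed

\subsection{Gibbsian measures}

A \emph{configuration} $\bq$ consists of positions $z_1\le\dots\le z_n$ in
$[a^-,a^+]$, and labels $\rho^0\prec\dots\prec\rho^n$, for some $n\ge0$. We put
$z_0=a^-$ and $z_{n+1}=a^+$, and call $[z_i,z_{i+1}]$ the \emph{cell} with label
$\rho^i$. The \emph{profile} of $\bq$ is the step function that equals $\rho^i$
on $[z_i,z_{i+1})$, and $\rho^n$ at $a^+$. The positive and negative parts of
$\alpha$ and $\sigma$ are denoted by $\alpha^\pm$ and $\sigma^\pm$.

\head{Definition 1.2}
Let $f$ be a kernel with a marginal $\ell$. The profile of $\bq(t_0)$ is the
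Markov jump process in $z$ with initial density $\ell^0$ and rate density
$f(z,t_0,\cdot,\cdot)$. (Densities in the label variable always refer to
$\beta$.) After that, $\bq(t)$ obeys the following rules.

\head{1.} The particle $z_i$ has velocity $-\alpha(\rho^{i-1},\rho^i)$.

\head{2.} A cell that shrinks to a point is deleted together with its label.
Thus colliding particles merge, and a particle that reaches $a^\pm$ disappears.

\head{3.} A new cell with label $\rho^*\prec\rho^0$ opens at $a^-$ with rate
density
\[
\alpha(\rho^*,\rho^0)^-\ \frac{\ell(t,\rho^*)f(a^-,t,\rho^*,\rho^0)}{\ell(t,\rho^0)}.
\]

\head{4.} A new cell with label $\rho^*\succ\rho^n$ opens at $a^+$ with rate
density
\[
\alpha(\rho^n,\rho^*)^+\,f(a^+,t,\rho^n,\rho^*).
\]

\head{5.} The particle $z_i$ splits in two, and a cell with label $\rho^*$ opens
between the fragments, with rate density
\[
\sigma(\rho^{i-1},\rho^*,\rho^i)^-\
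\frac{f(z_i,t,\rho^{i-1},\rho^*)f(z_i,t,\rho^*,\rho^i)}{f(z_i,t,\rho^{i-1},\rho^i)}.
\]

\medskip\noindent
We write $\rho(\cdot,t)$ for the profile of $\bq(t)$. In Example 1.1, the law of
$\rho$ is the Gibbsian measure $\nu^{\ell^0,f,\Lambda}$ of
\cite[Definition 1.4]{OR}. \qed

\subsection{Consistency}

The kinetic equation is
\begin{equation}\label{kin}
f_t-\alpha f_z=Q^+(f)-Q^-(f),
\end{equation}
where
\begin{align*}
Q^+(f)(\rho^-,\rho^+)&=\int\sigma(\rho^-,\rho^*,\rho^+)
f(\rho^-,\rho^*)f(\rho^*,\rho^+)\,\beta(d\rho^*),\\
Q^-(f)(\rho^-,\rho^+)&=\Big[A(\rho^+)-A(\rho^-)
-\alpha(\rho^-,\rho^+)\big(\lambda(\rho^+)-\lambda(\rho^-)\big)\Big]f(\rho^-,\rho^+).
\end{align*}

\begin{theorem}\label{th1}
Let $f$ be a kernel that satisfies \eqref{kin}, and let $\ell$ be a marginal
for $f$. Then almost surely rules {\bf 2}--{\bf 5} are applied only finitely
many times in $[t_0,t_1]$. For every $t\in[t_0,t_1]$, the function
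$z\mapsto\rho(z,t)$ is a Markov jump process with initial density
$\ell(t,\cdot)$ and rate density $f(z,t,\cdot,\cdot)$.
\end{theorem}

\head{Remark 1.1(i)}
In the setting of Example 1.1, this gives Theorem 1.1 of \cite{OR}. There it is
also assumed that $f\ge\delta_0>0$ on ordered pairs, and that
$\ell^0\ge\delta_0$ (which forces $\beta(S)<\infty$). We need neither these
lower bounds, nor bounds on the derivatives of $f$ that are uniform in the
labels. The case of a general velocity $\alpha$ is pointed out in \cite{OR}
before Theorem 1.3.

\head{(ii)}
The boundedness of $f$ and the positivity of $\ell$ are standing assumptions in
\cite{OR}: see Section 2 there, and the proof of Lemma 3.2, which uses uniform
upper and lower bounds for both functions. Positivity is what makes rule
{\bf 3} meaningful, and it can restrict the height of the box. For instance, if
$\beta$ is the counting measure on two labels $b\prec c$, and $\alpha(b,c)=-1$,
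then $f(b,c)=1$ solves \eqref{kin}, while \eqref{marg} gives
$\ell(t,c)=1-e^{t-t_0}\ell^0(b)$. \qed

\medskip
The second consistency result of \cite{OR} concerns the vertical sides of the
box. It corresponds to the next theorem, with the cone of Example 1.1 replaced
by its part where $p_2>0$.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, assume that $\alpha(\rho^-,\rho^+)\ge0$
whenever $\rho^-\prec\rho^+$. Then for every $a\in[a^-,a^+]$, the function
$t\mapsto\rho(a,t)$ is a Markov jump process with rate density
$\alpha f(a,t,\cdot,\cdot)$.
\end{theorem}

\subsection{Bibliography and outline}

Bertoin \cite{Be} proved a closure theorem for the Burgers equation with L\'evy
initial data. Menon and Srinivasan \cite{MS} conjectured a kinetic equation for
general convex fluxes and Markov data. It was established by Kaspar and
Rezakhanlou \cite{KR1,KR2}, and extended to inhomogeneous fluxes in \cite{R}.
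The construction of consistent planar fields from particle trajectories goes
back to Arak and Surgailis \cite{AS}. For related systems of horizontal and
vertical lines, Boyer, Casse, Enriquez and Singh \cite{BCES} prove
reversibility by computing the density of the whole picture, and use it to
exclude explosion.

The arguments closest to ours are those of \cite{KR1} and \cite{OR}. From
\cite{KR1} we take the plan of pairing a candidate density $g(s,\bq)$ with the
expected value $u(s,\bq)$ of a test function at a later time. From \cite{OR} we
take the formula for $g$, the identity $\lambda_t=A_z$, and the observation
\eqref{bc} below. All of these are justified again here. In \cite{KR1,OR,R} the
pairing is shown to be constant by estimating its difference quotients in $s$.
In \cite{OR} this rests on a tail bound for the number of jumps (Lemma 2.1), a
Lipschitz bound for $u(\cdot,\bq)$ obtained from a coupling (Theorem 3.2), and a
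short time expansion with error terms (Theorem 3.3).

Our proof has no counterpart of these three steps. We show that $gu$ solves the
same linear equation as $g$, along each line of free motion, and that this
equation conserves mass. The absence of explosion is part of the conclusion.
The algebra is shortened by treating the two walls as particles, and by
removing $Q^-$ with an integrating factor.

The tools are classical. That a piecewise deterministic process calls only for
absolute continuity along its flow is a basic point of the theory of Davis
\cite{Da}. Green's formula along characteristics is standard in transport
theory \cite{ABL}, and is applied to such processes in \cite{GT}. We prove the
elementary case that we need. Our linear equation has the shape of the BBGKY
hierarchy for hard spheres \cite{La}. The integrating factor resembles the Doob
transform in \cite[Proposition 1.1]{R}, and it leads to an equation of $N$-wave
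type. The link between shock clustering and the $N$-wave model is due to Menon
\cite{M}.

In Section 2 we construct the process $\bq(t)$. Theorem \ref{th1} is proved in
Section 3, and Theorem \ref{th2} is deduced from it in Section 4.

\section{The Particle System}

\head{Notation 2.1(i)}
Let $\Delta^n=\{\bz:\ a^-<z_1<\dots<z_n<a^+\}$, with $\Delta^0$ a point of unit
mass, and let $R^n$ be the set of chains $\rho^0\prec\dots\prec\rho^n$ in $S$.
We put
\[
\Omega^n=\Delta^n\times R^n,\qquad \Omega=\bigsqcup_{n\ge0}\Omega^n,\qquad
\overline\Omega=\bigsqcup_{n\ge0}\overline{\Delta^n}\times R^n,
\]
and write $m$ for the measure that equals $d\bz\,\beta(d\rho^0)\cdots\beta(d\rho^n)$
on $\Omega^n$. A cell of length zero is called \emph{empty}. Deleting all empty
cells of $\bq\in\overline\Omega$ produces a configuration $\bar\bq$, which
belongs to $\Omega$ because $\prec$ is transitive.

\head{(ii)}
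We regard the walls $z_0$ and $z_{n+1}$ as particles at rest. To do so, we adjoin
two symbols $\rho^{-1}=\ominus$ and $\rho^{n+1}=\oplus$, and declare for
$\rho\in S$ that $\ominus\prec\rho\prec\oplus$, and
\[
\alpha(\ominus,\rho)=\alpha(\rho,\oplus)=0,\qquad
f(a^-,t,\ominus,\rho)=\ell(t,\rho),\qquad f(a^+,t,\rho,\oplus)=1.
\]
Integrals against $\beta$ remain integrals over $S$. Now for all $0\le i\le n+1$,
the particle $z_i$ has velocity $v_i=-\alpha(\rho^{i-1},\rho^i)$. The
\emph{closing speed} of the $i$-th cell is
\[
v_i-v_{i+1}=\sigma(\rho^{i-1},\rho^i,\rho^{i+1}),\qquad 0\le i\le n.
\]

\head{(iii)}
Let $\bq\in\Omega^n$, $0\le i\le n+1$, and $\rho^{i-1}\prec\rho\prec\rho^i$. We
write $E_i^\rho\bq$ for the configuration obtained by inserting an empty cell
with label $\rho$ at $z_i$. The closing speed of this cell is
\[
\sigma_i=\sigma_i(\bq,\rho)=\sigma(\rho^{i-1},\rho,\rho^i).
\]
The symbol $\sum_i\int$ always runs over these values of $i$ and $\rho$. \qed

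\medskip
With this notation, rules {\bf 3}, {\bf 4} and {\bf 5} become a single rule:
$\bq$ jumps to $E_i^\rho\bq$ with rate density
\begin{equation}\label{rate}
r_i(t,\bq,\rho)=\sigma_i^-\
\frac{f(z_i,t,\rho^{i-1},\rho)f(z_i,t,\rho,\rho^i)}{f(z_i,t,\rho^{i-1},\rho^i)}.
\end{equation}
When the labels of $\bq$ are fixed, the denominators are positive continuous
functions on compact sets. Hence the total rate
$r(t,\bq)=\sum_i\int r_i\,\beta(d\rho)$ is bounded in $(t,\bz)$.

\subsection{The stochastic flow}

Start from $\bq\in\overline\Omega$ at time $s$. If $\bq$ has an empty cell whose
closing speed is nonnegative, replace $\bq$ at once with $\bar\bq$. Otherwise
let the particles move with the velocities $v_i$, and call the resulting
configuration $\bq_t$. This free motion lasts until a cell closes, or until
$\int_s^t r(\theta,\bq_\theta)\,d\theta$ reaches an independent standard
exponential variable. In the second case the process jumps to $E_i^\rho\bq_t$,
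where $(i,\rho)$ is sampled with density $r_i/r$. In every case we then repeat
the procedure from the state that was reached, with fresh randomness.

If infinitely many steps accumulate at some time, the process is put in a
cemetery state $\dagger$ from that time on. We write $\Psi_s^t\bq$ for the state
at time $t$, taken to be right-continuous. Each step is given by a measurable
kernel, so the law of $\Psi_s^t\bq$ is measurable in $(s,\bq)$. The process is
Markov by the lack of memory of the exponential law. The process of
Definition 1.2 is $\bq(t)=\Psi_{t_0}^t\bq(t_0)$.

\subsection{The candidate density}

For $\bq\in\overline{\Delta^n}\times R^n$, put
\begin{equation}\label{dens}
g(t,\bq)=\prod_{i=0}^{n+1}f(z_i,t,\rho^{i-1},\rho^i)\
\exp\Big(-\sum_{i=0}^n\int_{z_i}^{z_{i+1}}\lambda(z,t,\rho^i)\,dz\Big).
\end{equation}
The first factor is $\ell(t,\rho^0)$, and the factor with $i=n+1$ is $1$. So
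$g(t,\cdot)$ is the usual density, with respect to $m$, of the path of the
Markov jump process that appears in Theorem \ref{th1}. Since $\lambda$ is
bounded, $\int_\Omega g(t,\cdot)\,dm=1$. An empty cell does not change the
exponential in \eqref{dens}, and therefore
\begin{equation}\label{bal}
r_i(t,\bq,\rho)\,g(t,\bq)=\sigma_i^-\,g(t,E_i^\rho\bq).
\end{equation}

\section{The Forward Equation}

Fix $T\in(t_0,t_1]$ and a measurable function $G:\Omega\to[0,1]$. Extend $G$ by
$G(\bq)=G(\bar\bq)$ and $G(\dagger)=0$, and define
\[
u(s,\bq)=\bE\,G(\Psi_s^T\bq),\qquad (s,\bq)\in[t_0,T]\times\overline\Omega.
\]

\begin{theorem}\label{th3}
Under the assumptions of Theorem \ref{th1},
\begin{equation}\label{goal}
\int_\Omega u(t_0,\bq)\,g(t_0,\bq)\,m(d\bq)=\int_\Omega G(\bq)\,g(T,\bq)\,m(d\bq).
\end{equation}
\end{theorem}

Theorem \ref{th1} follows, because the left-hand side is $\bE\,G(\bq(T))$. The
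choice $G=1$ on $\Omega$, with $T=t_1$, shows that $\dagger$ is almost surely
never reached. General $G$ and $T$ then identify the law of $\rho(\cdot,T)$.

\head{Definition 3.1(i)}
Fix labels in $R^n$, and hence the vector $\mathbf v=(v_1,\dots,v_n)$. A
\emph{chord} is the intersection of the convex polytope
$[t_0,T]\times\overline{\Delta^n}$ with a line of direction $(1,\mathbf v)$ that
meets its interior. We write it as $(t,\bq_t)$, $t\in[s^-,s^+]$. Apart from its
two ends, a chord lies in the interior. Differentiation in $t$ along chords is
denoted by $D$.

\head{(ii)}
A measurable function $w$ on $[t_0,T]\times\overline\Omega$, with $0\le w\le g$,
is a \emph{solution} if on every chord, ends included, it is absolutely
continuous and satisfies almost everywhere
\begin{equation}\label{fwd}
Dw=\cC w,\qquad\text{where}\qquad
\cC w(t,\bq)=\sum_i\int\sigma_i\ w(t,E_i^\rho\bq)\,\beta(d\rho).
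\end{equation}
\qed

\begin{lemma}\label{l1}
The function $g$ is a solution.
\end{lemma}

\begin{lemma}\label{l2}
The function $gu$ is a solution.
\end{lemma}

\begin{lemma}\label{l3}
Every solution $w$ satisfies
$\int_\Omega w(t_0,\cdot)\,dm=\int_\Omega w(T,\cdot)\,dm$.
\end{lemma}

Since $u(T,\cdot)=G$, Lemma \ref{l3} for $w=gu$ is exactly \eqref{goal}. It
remains to prove the three lemmas.

\subsection{Factorization of $g$}

\head{Proof of Lemma \ref{l1}}
\emph{(Step 1)} We first find a potential for the pair $(\lambda,A)$. By the
definitions of $\lambda$ and $A$, the integrals of $Q^+(f)(\rho,\rho^+)$ and
$Q^-(f)(\rho,\rho^+)$ against $\beta(d\rho^+)$ are both equal to
\[
\int f(\rho,\rho^*)\big(A(\rho^*)-\alpha(\rho,\rho^*)\lambda(\rho^*)\big)\,\beta(d\rho^*).
\]
Integrate \eqref{kin} over $[a^-,z]\times[t_0,t]$, and then against
$\beta(d\rho^+)$. As $Q^\pm(f)$ are bounded, Fubini's theorem gives
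\begin{align*}
U(z,t,\rho):&=\int_{t_0}^tA(a^-,s,\rho)\,ds+\int_{a^-}^z\lambda(y,t,\rho)\,dy\\
&=\int_{a^-}^z\lambda(y,t_0,\rho)\,dy+\int_{t_0}^tA(z,s,\rho)\,ds.
\end{align*}
The functions $\lambda$ and $A$ are continuous in $(z,t)$ by dominated
convergence. So the first line gives $U_z=\lambda$, the second gives $U_t=A$,
and $U$ is $C^1$ in $(z,t)$.

\medskip\noindent
\emph{(Step 2)} Set $U=\lambda=A=0$ at $\ominus$ and $\oplus$. Then \eqref{kin}
also holds for the two walls, where the term $\alpha f_z$ is absent. Indeed, for
$(\ominus,\rho)$ at $z=a^-$ it is \eqref{marg}, and for $(\rho,\oplus)$ at
$z=a^+$ it reads $0=-A(\rho)+A(\rho)$. For walls and particles alike, define
\[
F(\rho^-,\rho^+)=e^{U(\rho^+)-U(\rho^-)}f(\rho^-,\rho^+).
\]
When $\partial_t-\alpha\partial_z$ is applied to the exponent, the result is the
bracket in $Q^-(f)$. Hence \eqref{kin} becomes
\begin{equation}\label{wave}
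(F_t-\alpha F_z)(\rho^-,\rho^+)
=\int\sigma(\rho^-,\rho,\rho^+)\,F(\rho^-,\rho)F(\rho,\rho^+)\,\beta(d\rho).
\end{equation}
The $i$-th integral in \eqref{dens} equals $U(z_{i+1},t,\rho^i)-U(z_i,t,\rho^i)$.
Collecting the terms at each $z_i$, we obtain
\[
g(t,\bq)=\prod_{i=0}^{n+1}F(z_i,t,\rho^{i-1},\rho^i).
\]
On the $i$-th factor, $D$ acts as $\partial_t+v_i\partial_z$. By \eqref{wave}, it
replaces that factor with the two corresponding factors of $g(t,E_i^\rho\bq)$,
integrated against $\sigma_i\,\beta(d\rho)$. The Leibniz rule now gives
$Dg=\cC g$. \qed

\subsection{Differentiation of $u$ along chords}

\head{Proof of Lemma \ref{l2}}
Take a chord, and start the process at $(s,\bq_s)$, with $s\in[s^-,s^+]$. The
process follows the chord until it jumps or arrives at $(s^+,\bq_{s^+})$. This
is true for $s=s^-$ as well, since any empty cell of $\bq_{s^-}$ has a negative
closing speed. Put $I(t)=\int_{s^-}^tr(\theta,\bq_\theta)\,d\theta$.
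Conditioning on the first step of the construction yields
\begin{align*}
e^{-I(s)}u(s,\bq_s)={}&e^{-I(s^+)}u(s^+,\bq_{s^+})\\
&+\int_s^{s^+}e^{-I(t)}\sum_i\int r_i(t,\bq_t,\rho)\,u(t,E_i^\rho\bq_t)\,\beta(d\rho)\,dt.
\end{align*}
Since $r$ is bounded on the chord and $0\le u\le1$, this shows that $u$ is
absolutely continuous on the closed chord, and that almost everywhere on it,
\[
Du(t,\bq)=\sum_i\int r_i(t,\bq,\rho)\big(u(t,\bq)-u(t,E_i^\rho\bq)\big)\,\beta(d\rho).
\]
We combine this with \eqref{bal}, Lemma \ref{l1}, and the identity
$\sigma_i+\sigma_i^-=\sigma_i^+$, to get
\begin{equation}\label{prod}
D(gu)(t,\bq)=\sum_i\int g(t,E_i^\rho\bq)
\Big[\sigma_i^+\,u(t,\bq)-\sigma_i^-\,u(t,E_i^\rho\bq)\Big]\,\beta(d\rho).
\end{equation}
An empty cell with a positive closing speed is deleted at once. Thus for
$\bq\in\Omega$,
\begin{equation}\label{bc}
\sigma_i(\bq,\rho)>0\quad\Longrightarrow\quad u(t,E_i^\rho\bq)=u(t,\bq).
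\end{equation}
The bracket in \eqref{prod} is therefore $\sigma_i\,u(t,E_i^\rho\bq)$, which
means that $D(gu)=\cC(gu)$. \qed

\subsection{Conservation of mass}

\head{Proof of Lemma \ref{l3}}
Put
\[
M_n(t)=\int_{\Omega^n}w(t,\cdot)\,dm,\qquad
J_n=\int_{t_0}^T\!\!\int_{\Omega^n}\cC w\,dm\,dt,\qquad J_{-1}=0.
\]
We will show that $J_n\to0$, and that
\begin{equation}\label{tel}
M_n(T)-M_n(t_0)=J_n-J_{n-1},\qquad n\ge0.
\end{equation}
The lemma follows by summing over $n$.

\medskip\noindent
\emph{(Step 1)} Let $K=\sup\lambda$. Bound the exponential in \eqref{dens} by
$1$, and integrate out the labels from right to left. Each label contributes at
most $K$, except for the leftmost one, which contributes $1$. Hence
\begin{equation}\label{bound}
\int_{\Omega^n}\sum_i\int|\sigma_i|\,g(t,E_i^\rho\bq)\,\beta(d\rho)\,m(d\bq)
\le 2V(n+2)K^{n+1}\,\frac{(a^+-a^-)^n}{n!}.
\end{equation}
As $0\le w\le g$, the integrals that define $J_n$ converge absolutely, and
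$J_n\to0$.

\medskip\noindent
\emph{(Step 2)} For $n=0$, the identity \eqref{tel} is \eqref{fwd} integrated in
$t$ and $\rho^0$. Let $n\ge1$, and fix labels in $R^n$, so that $w$ and $\cC w$
are bounded in $(t,\bz)$. We claim that
\begin{equation}\label{green}
\begin{split}
\int_{t_0}^T\!\!\int_{\Delta^n}\cC w\,d\bz\,dt
={}&\int_{\Delta^n}\big(w(T,\cdot)-w(t_0,\cdot)\big)\,d\bz\\
&+\sum_{i=0}^n(v_i-v_{i+1})\int_{t_0}^T\!\!\int_{\{z_i=z_{i+1}\}}w\,d\bz'\,dt.
\end{split}
\end{equation}
Here the facet $\{z_i=z_{i+1}\}$ of $\overline{\Delta^n}$ is parametrized by the
positions $\bz'\in\Delta^{n-1}$ that remain when its empty cell is deleted.

This is the divergence theorem for the field $w\,(1,\mathbf v)$, and it requires
no regularity across chords. To see this, index the chords by
$\by=\bz-t\mathbf v\in\bR^n$. The map $(t,\bz)\mapsto(t,\by)$ preserves volume.
By Fubini's theorem and \eqref{fwd}, the left-hand side of \eqref{green} equals
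\[
\int\big(w(s^+,\bq_{s^+})-w(s^-,\bq_{s^-})\big)\,d\by.
\]
The faces of $[t_0,T]\times\overline{\Delta^n}$ of dimension less than $n$
project onto a null set of $\by$, so we need only consider ends that lie in the
relative interior of a facet. The facets $\{t=T\}$ and $\{t=t_0\}$ give the
first term on the right of \eqref{green}. A point in the relative interior of
the facet $\{z_i=z_{i+1}\}$ is the final end of a chord if $v_i-v_{i+1}>0$, the
initial end if $v_i-v_{i+1}<0$, and neither if $v_i=v_{i+1}$. On this facet,
\[
y_{i+1}-y_i=t\,(v_i-v_{i+1}),\qquad\text{where } y_0=a^-,\ \ y_{n+1}=a^+.
\]
So the map $(t,\bz')\mapsto\by$ has absolute Jacobian $|v_i-v_{i+1}|$. This
proves \eqref{green}.

\medskip\noindent
\emph{(Final Step)} Integrate \eqref{green} over the labels, as \eqref{bound}
permits. By the transitivity of $\prec$, the configurations in
$\overline{\Delta^n}\times R^n$ whose only empty cell is the $i$-th are exactly
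the $E_i^\rho\bq'$ with $\bq'\in\Omega^{n-1}$. In these coordinates the measure
on the facet is $\beta(d\rho)\,m(d\bq')$, and the closing speed $v_i-v_{i+1}$ is
$\sigma_i(\bq',\rho)$. The last sum in \eqref{green} therefore integrates to
$J_{n-1}$. This gives \eqref{tel}, and completes the proofs of Theorems
\ref{th3} and \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}}

In \cite{OR} this theorem is obtained by reversing and interchanging the two
coordinates. We use instead the intertwining argument of Rogers and Pitman
\cite{RP}, which exploits the freedom to choose $\ell^0$ in Theorem \ref{th1}.

\medskip\noindent
\emph{(Step 1)} Since $\alpha\ge0$, no particle moves to the right, and rule
{\bf 3} has rate zero. In particular the dynamics does not involve $\ell$. The
last cell never closes, so $\rho(a^+,t)$ changes only through rule {\bf 4}. This
settles the case $a=a^+$.

Let $a<a^+$. No particle enters $[a,a^+]$ from the left, and the rates
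\eqref{rate} depend only on the time and on the position and adjacent labels of
the particle that splits. Hence the restriction of $\bq(t)$ to $[a,a^+]$ follows
the rules of Definition 1.2 in the box $[a,a^+]\times[t_0,t_1]$. Its initial
profile is a Markov jump process with rate density $f(z,t_0,\cdot,\cdot)$. The
law of $\rho(a,t_0)$ has a density $p^0$, and $p^0\ge e^{-K(a-a^-)}\ell^0>0$.
From now on we work in this smaller box.

\medskip\noindent
\emph{(Step 2)} Let $P_s^t$ be the forward evolution, acting on densities, of
the jump process with the bounded rate density $\alpha f(a,t,\cdot,\cdot)$. If
$p$ is positive and integrable, then $t\mapsto P_s^tp$ is positive, has constant
mass, and solves \eqref{marg} with $a$ in place of $a^-$. Write $\mu_t[p]$ for
the measure with density \eqref{dens}, where $\ell(t,\cdot)$ is replaced with
$p$. After normalizing $p$, we may apply Theorem \ref{th1} on the time interval
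$[s,t]$. It says that the dynamics carries $\mu_s[p]$ to $\mu_t[P_s^tp]$.
Moreover, for every bounded measurable $\varphi>0$,
\[
\varphi(\rho^0)\,\mu_t[p](d\bq)=\mu_t[\varphi p](d\bq).
\]
Take times $t_0\le s_1<\dots<s_k\le t_1$, and bounded measurable functions
$\varphi_j>0$. Using the last two facts alternately, together with the Markov
property of $\bq(t)$, we find
\[
\bE\prod_{j=1}^k\varphi_j\big(\rho(a,s_j)\big)
=\int\varphi_k\,P_{s_{k-1}}^{s_k}\,\varphi_{k-1}\cdots
P_{s_1}^{s_2}\,\varphi_1\,P_{t_0}^{s_1}p^0\ d\beta.
\]
By linearity this extends to all bounded measurable $\varphi_j$. So the
right-continuous step function $t\mapsto\rho(a,t)$ has the finite dimensional
distributions of the jump process with rate density
$\alpha f(a,t,\cdot,\cdot)$. \qed

\end{document}
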